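\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[The higher-order Brezis--Nirenberg problem]
{Nonuniqueness for the higher-order Brezis--Nirenberg problem in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Convexity of the domain is conjectured to force uniqueness of positive solutions
to the Brezis--Nirenberg problem. We show that this is false for
\[
(-\Delta)^m u=\la u+|u|^{4m/(N-2m)}u,\qquad m\ge2,\quad N>2m.
\]
Under Navier conditions there are smooth uniformly convex domains with any
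prescribed number of positive solutions. For $N\ge4m$ even the least-energy
solution is not unique, under Navier or under clamped conditions. In the Navier
case this happens on every sufficiently flat spheroid. The Navier results extend
to real orders $s>N/(N-1)$, and all the results extend to subcritical exponents
larger than $(N+1)/(N-3)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\Om\subset\R^N$ be a bounded domain, and consider
\begin{equation}\label{eq:BN}
-\Delta u=\la u+u^p,\quad u>0\quad\text{in }\Om,\qquad u=0\quad\text{on }\partial\Om,
\end{equation}
with $1<p\le\frac{N+2}{N-2}$. The critical case is the problem of Brezis and
Nirenberg \cite{BN}. In a ball there is at most one solution; see Kwong and Li
\cite{KL}, Srikanth \cite{Sr}, and Adimurthi and Yadava \cite{AY}. Dancer
\cite{Da} constructed nonconvex domains with several solutions and conjectured
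that, for $\la=0$, convexity restores uniqueness. McKenna, Pacella, Plum and Roth
\cite{MPPR} state the conjecture with the linear term included. For $N=2$ and
$\la=0$ it has just been proved by Bartolucci, Cosentino, Dutta and Thizy
\cite{BCDT} and, for smooth domains, by Chen, Luo, Peng, Zhong and Zhou
\cite{CLPZZ}.

The polyharmonic version of \eqref{eq:BN} was studied by Pucci and Serrin
\cite{PS}, Edmunds, Fortunato and Jannelli \cite{EFJ} and Gazzola \cite{Ga} under
clamped conditions, and by van der Vorst \cite{vdV} under Navier conditions; see
also \cite{GGS}. The uniqueness results known to us follow the second-order
pattern. For fourth-order equations with $\la=0$, Dalmasso \cite{Dal} and Ferrero,
Gazzola and Weth \cite{FGW} treated the ball, and Takahashi \cite{Ta} treated
nearly critical exponents on symmetric convex domains. This suggests the
higher-order form of the conjecture: is the positive solution, or at least the
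least-energy solution, unique on every convex domain?

We answer both questions negatively, for every order $m\ge2$. As far as we know,
these are the first examples of nonuniqueness for these problems on convex
domains.

\subsection{Main results}
Let $A=A_\Om$ be the Dirichlet Laplacian, with eigenvalues
$0<\nu_1(\Om)<\nu_2(\Om)\le\cdots$. For real $s>1$ we define $A^s$ by the spectral
theorem and consider
\begin{equation}\label{eq:N}
A^su=\la u+|u|^{p-1}u\quad\text{in }\Om .
\end{equation}
If $s=m$ is an integer, this is the polyharmonic equation with the Navier
conditions $u=\Delta u=\cdots=\Delta^{m-1}u=0$ on $\partial\Om$. For an integer
$s=m\ge2$ we also consider the clamped problem
\begin{equation}\label{eq:C}
(-\Delta)^mu=\la u+|u|^{p-1}u\quad\text{in }\Om,\qquad u\in H^m_0(\Om).
\end{equation}
Throughout the paper,
\begin{equation}\label{eq:H}
N\ge4,\qquad p>\frac{N+1}{N-3}.
\end{equation}
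For $N>2s$, the critical exponent $p=\frac{N+2s}{N-2s}$ satisfies \eqref{eq:H}
exactly when $s>\frac N{N-1}$. This includes every integer $s\ge2$, and any given
$s>1$ once $N$ is large.

\begin{thm}\label{thm:many}
Assume \eqref{eq:H}, and let $s>1$ and $\ell\in\mathbb N$. There are a smooth,
bounded, uniformly convex domain $\Om\subset\R^N$ and a nonempty open interval
$I\subset(0,\nu_1(\Om)^s)$ such that \eqref{eq:N} has at least $\ell$ bounded
positive solutions for every $\la\in I$. The domain and the solutions are
invariant under $O(k)\times O(N-k)$ for some $3\le k\le N-1$.
\end{thm}

The case $s=2$ carries over to the second-order system of Hulshof, Mitidieri and
van der Vorst \cite{HMV}.

\begin{cor}\label{cor:system}
Assume \eqref{eq:H}, and let $r>1$ and $\ell\in\mathbb N$. There are a smooth,
bounded, uniformly convex domain $\Om$ and constants $\la_1,\la_2>0$ such that
\[
-\Delta u=\la_1v+v^r,\quad-\Delta v=\la_2u+u^p\quad\text{in }\Om,
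\qquad u=v=0\quad\text{on }\partial\Om
\]
has at least $\ell$ positive solutions. This applies in particular to the points
of the critical hyperbola $\frac1{p+1}+\frac1{r+1}=\frac{N-2}N$ with $r>1$ and
$p>\frac{N+1}{N-3}$.
\end{cor}

We turn to least-energy solutions. Put $q=p+1$. For \eqref{eq:N} let
$X=\operatorname{Dom}(A^{s/2})$ and $\mathfrak a(u)=\|A^{s/2}u\|_2^2$. For
\eqref{eq:C} let $X=H^m_0(\Om)$ and $\mathfrak a(u)=\|\nabla^mu\|_2^2$. In both
cases set
\[
E_\la(u)=\mathfrak a(u)-\la\|u\|_2^2,\qquad
S_\la=\inf\{E_\la(u):u\in X,\ \|u\|_q=1\}.
\]
Let $\la$ lie below the first eigenvalue of $\mathfrak a$. If $u$ is a minimizer,
then $S_\la^{1/(p-1)}u$ solves the equation, and we call it a \emph{least-energy
solution}. Minimizers exist for all such $\la>0$ provided that
\begin{equation}\label{eq:V}
(N-2s)p<N+2s,\qquad\text{or}\qquad p=\frac{N+2s}{N-2s}\ \text{ and }\ N\ge4s.
\end{equation}

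\begin{thm}\label{thm:flat}
Assume $s>1$, \eqref{eq:H} and \eqref{eq:V}. There is $\eta_0=\eta_0(N,s,p)>0$
with the following property. Let $\Om\subset\R^{N-1}\times(0,\pi)$ be a bounded
domain that contains a ball of radius one and satisfies $\nu_1(\Om)<1+\eta_0$.
Then for some $\la\in(1,\nu_1(\Om)^s)$, problem \eqref{eq:N} has two distinct
positive least-energy solutions.
\end{thm}

The spheroid with semiaxes $R,\dots,R,\pi/2$ contains a cylinder of radius
$\sqrt R$ and height $\pi\sqrt{1-1/R}$, so its first eigenvalue tends to $1$ as
$R\to\infty$. By scaling, Theorem~\ref{thm:flat} therefore applies to every
sufficiently flat oblate spheroid.

\begin{thm}\label{thm:clamped}
Let $s=m\ge2$ be an integer, and assume \eqref{eq:H} and \eqref{eq:V}. There are
a smooth, bounded, uniformly convex domain $\Om$ and a number $\la>0$, below the
first clamped eigenvalue, such that \eqref{eq:C} has two linearly independent
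least-energy solutions.
\end{thm}

\begin{Rem}
We do not settle the conjecture for \eqref{eq:BN}, since for $s=1$ condition
\eqref{eq:H} is supercritical. We do not claim that the solutions in
Theorem~\ref{thm:clamped} are positive. For the critical exponent in the
dimensions $2s<N<4s$, we prove Theorem~\ref{thm:many} but not the statements on
least-energy solutions.
\end{Rem}

\subsection{Main difficulties and proof strategy}
Consider a domain that is wide in $k$ directions and of unit size in the others.
Near the bottom of its spectrum, an operator of any order acts like the Laplacian
in the $k$ wide variables. Flattening therefore lowers the order from $2s$ to $2$,
while it need remove only one dimension. Condition \eqref{eq:H} says that $p$ is
supercritical for the Laplacian in dimension $N-1$.

\medskip
\noindent\textbf{Many positive solutions.}
We reduce \eqref{eq:N} to a supercritical second-order problem in a ball of
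$\R^k$. Reduction on thin domains is classical, see Hale and Raugel \cite{HR}, and
the use of domain perturbation to create solutions goes back to Dancer \cite{Da}.
Multiplicity for the limit problem is known from Budd and Norbury \cite{BuNo},
Dolbeault and Flores \cite{DF} and Guo and Wei \cite{GW}. We include a short proof
by intersection numbers, a method used by Miyamoto \cite{Mi}, because we need
nondegenerate solutions. The limit problem has no compactness in the energy space.
We therefore prove convergence of the resolvents in Lebesgue spaces of high
exponent.

\medskip
\noindent\textbf{Least-energy solutions.}
Close to the first eigenvalue, a minimizer is spread over the whole domain. At the
first eigenvalue of the infinite slab, it lives at the scale of the thickness. The
main step is to rule out everything in between. We split a minimizer into a flat
part and a part controlled by the slab energy. By \eqref{eq:H}, the second part is
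bounded in $L^b$ for some $b<q$, so the two parts are almost disjoint in $L^q$.
Strict subadditivity, as in Lions \cite{Li}, then forbids a balanced splitting,
and the minimizer has to jump. In the Navier case the splitting is given by the
heat semigroup. In the clamped case we use an explicit approximate eigenfunction.

\medskip
Section~\ref{sec:pre} collects the common tools. Sections~\ref{sec:many},
\ref{sec:flat} and \ref{sec:clamped} prove Theorems~\ref{thm:many},
\ref{thm:flat} and \ref{thm:clamped}, respectively.

\section{Notation and preliminaries}\label{sec:pre}
Functions are extended by zero outside their domain, and $\|\cdot\|_{a\to b}$
denotes the operator norm from $L^a$ to $L^b$. We write $B_R$ for a ball centred
at the origin, and $\nu_B$ for the first Dirichlet eigenvalue of the unit ball
$B\subset\R^k$.

A cylinder $\cC=B_R\times B_{R'}\subset\R^k\times\R^{N-k}$ is the increasing union
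of the domains
\begin{equation}\label{eq:exhaust}
\Om_n=\bigl\{(x,y):e^{n(|x|^2/R^2-1)}+e^{n(|y|^2/R'^2-1)}<1\bigr\},\qquad n\ge1.
\end{equation}
The defining function has positive definite Hessian and minimum $2e^{-n}<1$. Hence
each $\Om_n$ is smooth and uniformly convex. It is also invariant under
$O(k)\times O(N-k)$.

\subsection{The resolvent}
For $0<\la<\nu_1^s$, the Neumann series and the formula
$A^{-\sigma}=\Gamma(\sigma)^{-1}\int_0^\infty t^{\sigma-1}e^{-tA}\,dt$ give
\begin{equation}\label{eq:res}
K_\la:=(A^s-\la)^{-1}=\int_0^\infty e_\la(t)e^{-tA}\,dt,\qquad
e_\la(t)=\sum_{j\ge0}\frac{\la^jt^{s(j+1)-1}}{\Gamma(s(j+1))}.
\end{equation}
Thus $K_\la$ has a positive kernel, which increases with $\Om$. The Mittag-Leffler
function satisfies $\sum_jz^j/\Gamma(sj+s)\sim s^{-1}z^{(1-s)/s}e^{z^{1/s}}$ as
$z\to+\infty$; see \cite[\S18.1]{Er}. So, uniformly for $1\le\la\le2^s$,
\begin{equation}\label{eq:ML}
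e_\la(t)\le Ct^{s-1}\quad(t\le1),\qquad e_\la(t)\le Ce^{\la^{1/s}t}\quad(t\ge1).
\end{equation}

\subsection{Compactness of minimizers}
The next lemma is the argument of \cite{BN}, in both of our settings.

\begin{lem}\label{lem:compact}
Assume \eqref{eq:V}, and let $\la>0$ lie below the first eigenvalue of
$\mathfrak a$. If $\la_n\to\la$, $\|u_n\|_q=1$ and $E_{\la_n}(u_n)\to S_\la$, then
a subsequence of $(u_n)$ converges in $L^q$ to a minimizer for $S_\la$. For
problem \eqref{eq:N}, every minimizer is positive or negative.
\end{lem}

\begin{proof}
The sequence is bounded in $X$, and $X$ embeds compactly in $L^2$. In the
subcritical case the embedding in $L^q$ is compact too, which proves the first
assertion.

In the critical case, let $S$ be the sharp Sobolev constant of order $s$ in
$\R^N$. Then $\mathfrak a(u)\ge S\|u\|_q^2$ on $X$. For \eqref{eq:N} this follows
by duality, since the kernel of $A^{-s}$ lies below the Riesz kernel of
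$(-\Delta)^{-s}$.

We claim that $S_\la<S$. In the clamped case, the Sobolev extremal of scale
$\delta$, cut off near an interior point, has Sobolev quotient
$S+O(\delta^{N-2m})$. Its squared $L^2$ norm is at least $c\delta^{2m}$ if $N>4m$,
and at least $c\delta^{2m}|\log\delta|$ if $N=4m$. This gives the claim, as in
\cite{EFJ,Ga}.

For \eqref{eq:N} we use
\begin{equation}\label{eq:dual}
S_\la^{-1}=\sup_{\|f\|_{q'}=1}\langle f,K_\la f\rangle,\qquad
K_\la\ge A^{-s}+\la A^{-2s}.
\end{equation}
Fix a ball $B'\Subset\Om$, which we may centre at $0$. On $B'\times B'$ the free
and Dirichlet heat kernels differ by at most $C\min(1,t^{-N/2})$, by the maximum
principle. So on $B'\times B'$ the kernel of $A^{-s}$ is at least the Riesz kernel
minus a constant. There the kernel of $A^{-2s}$ is at least $c|x-y|^{4s-N}-C$, or
$c\log_+|x-y|^{-1}-C$ if $N=4s$.

Let $F_\delta=c_N(\delta/(\delta^2+|x|^2))^{(N+2s)/2}$, with
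$\|F_\delta\|_{q'}=1$, be the Hardy--Littlewood--Sobolev extremal \cite{Lieb}, and
let $f=F_\delta\mathbf1_{B'}$. Then $\|f\|_1^2=O(\delta^{N-2s})$, and the
truncation changes the Riesz energy by $O(\delta^N)$. Keeping only
$B_\delta\times B_\delta$ in the singular part of $A^{-2s}$, we get
\[
\langle f,K_\la f\rangle\ge S^{-1}-C\delta^{N-2s}+c\delta^{2s},
\]
with an extra factor $|\log\delta|$ in the last term if $N=4s$. The claim follows.

Now let $u_n\rightharpoonup u$ and $u_n\to u$ a.e. The Brezis--Lieb lemma
\cite{BL} gives $\|u\|_q^q+\|u_n-u\|_q^q\to1$, while
\[
S_\la\ge S_\la\|u\|_q^2+S\|u_n-u\|_q^2+o(1).
\]
Since $0<S_\la<S$ and $q>2$, this forces $u_n\to u$ in $L^q$, and $u$ is a
minimizer.

Finally, let $u$ be a minimizer for \eqref{eq:N}, critical or not. Then
$u=S_\la K_\la f$ with $f=|u|^{p-1}u$, so $f$ attains the supremum in
\eqref{eq:dual}. As the kernel of $K_\la$ is positive, $f$ has one sign, and $u$
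does not vanish.
\end{proof}

\subsection{A criterion for two minimizers}

\begin{lem}\label{lem:split}
Let $\max(2,q-1)<b<q$ and $C_0>0$. There is $\delta>0$ such that, if
\[
\|v+w\|_q=1,\qquad\|v\|_q^2+\|w\|_q^2\le1+\delta,\qquad
\|w\|_b\le C_0,\qquad\|v\|_\infty\le\delta,
\]
then $\|v\|_q^2\ne\frac12$.
\end{lem}

\begin{proof}
By interpolation, $\|v\|_c=o(1)$ as $\delta\to0$ for each $c>q$. The exponents
$c_1=(q-1)b'$ and $c_2=b/(b-q+1)$ both exceed $q$. Therefore
\[
\int|v|^{q-1}|w|+\int|v||w|^{q-1}
\le\|v\|_{c_1}^{q-1}\|w\|_b+\|v\|_{c_2}\|w\|_b^{q-1}=o(1),
\]
and $1\le\|v\|_q^q+\|w\|_q^q+o(1)$. If $\|v\|_q^2=\frac12$, the right-hand side is
at most $2^{1-q/2}+o(1)$, which is less than $1$ for small $\delta$.
\end{proof}

\begin{lem}\label{lem:cross}
Assume \eqref{eq:V}. Let $0<\la_-<\la_+$ lie below the first eigenvalue of
$\mathfrak a$, and let $P$ be a bounded linear operator on $L^q$. Suppose that
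every minimizer $u$ for $S_\la$ satisfies
\begin{equation}\label{eq:three}
\|Pu\|_q^2<\tfrac12\ \text{ if }\la=\la_-,\qquad
\|Pu\|_q^2>\tfrac12\ \text{ if }\la=\la_+,\qquad
\|Pu\|_q^2\ne\tfrac12\ \text{ if }\la_-<\la<\la_+.
\end{equation}
Then $S_\la$ has two linearly independent minimizers for some
$\la\in(\la_-,\la_+)$.
\end{lem}

\begin{proof}
Let $I_-$ be the set of $\la\in[\la_-,\la_+]$ for which some minimizer has
$\|Pu\|_q^2\le\frac12$. Define $I_+$ with the reverse inequality. The function
$\la\mapsto S_\la$ is concave, hence continuous. By Lemma~\ref{lem:compact}, both
sets are closed and they cover $[\la_-,\la_+]$. They are nonempty, so they share a
point, which is not an endpoint. At this point there are two minimizers with
$\|Pu\|_q^2$ strictly on opposite sides of $\frac12$. They have the same $L^q$
norm, so they are not proportional.
\end{proof}

\section{Proof of Theorem~\ref{thm:many}}\label{sec:many}
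Put $a=2/(p-1)$, and let $k$ be the integer with
\begin{equation}\label{eq:k}
2a+2<k\le2a+3.
\end{equation}
Condition \eqref{eq:H} reads $2a+2<N-1$, so $3\le k\le N-1$. The first inequality
in \eqref{eq:k} says that $p>\frac{k+2}{k-2}$. Writing $k-2=2a+\theta$ with
$0<\theta\le1$, we also find
\begin{equation}\label{eq:JL}
(a+2)(k-2-a)-\frac{(k-2)^2}4=2a+2\theta-\frac{\theta^2}4>0.
\end{equation}

\subsection{The limit problem}

\begin{lem}\label{lem:ode}
Let $\gamma>0$. For some $\Lambda\in(0,\nu_B)$, the problem
\begin{equation}\label{eq:limit}
-\Delta w=\Lambda w+\gamma w^p\quad\text{in }B\subset\R^k,\qquad
w=0\quad\text{on }\partial B
\end{equation}
has at least $\ell$ positive radial solutions that are nondegenerate among radial
functions.
\end{lem}

\begin{proof}
For $\alpha\ge0$ let $w_\alpha$ solve
\[
w''+\frac{k-1}rw'+w_++w_+^p=0,\qquad w(0)=\alpha,\quad w'(0)=0.
\]
For $\alpha>0$, Sturm comparison shows that $w_\alpha$ has a first zero
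$\rho(\alpha)<\sqrt{\nu_B}$. This zero is simple, and $w_\alpha<0$ beyond it. Up
to $\rho(\alpha)$ we may replace the nonlinearity by the $C^1$ function
$w+w_+^p$, so $\rho$ is of class $C^1$.

The function $(\rho^2/\gamma)^{1/(p-1)}w_\alpha(\rho|\xi|)$, where
$\rho=\rho(\alpha)$, solves \eqref{eq:limit} with $\Lambda=\rho^2$. After
rescaling, regular radial solutions of the linearized equation are multiples of
$\partial_\alpha w_\alpha$, and
$\partial_\alpha w_\alpha(\rho)=-w_\alpha'(\rho)\rho'(\alpha)$. So the solution is
radially nondegenerate when $\rho'(\alpha)\ne0$. By Sard's theorem, it suffices to
find an open interval of values that $\rho$ takes at least $\ell$ times.

Let $W_\sigma$ be the radial solution of $-\Delta W=W^p$ in $\R^k$ with
$W(0)=\sigma>0$. Since $p>\frac{k+2}{k-2}$, it is positive and $r^aW_\sigma(r)\to L$,
where $L^{p-1}=a(k-2-a)$; see \cite{JL} and \cite[\S9]{QS}. The difference
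$z=W_1-W_{1/2}$ therefore solves $z''+\frac{k-1}rz'+c(r)z=0$ with
\[
r^2c(r)\to pL^{p-1}=(a+2)(k-2-a).
\]
By \eqref{eq:JL} and comparison with Euler's equation, $z$ changes sign infinitely
often. Moreover, $\beta^{-1}w_{\sigma\beta}(\beta^{-1/a}r)\to W_\sigma(r)$ locally
uniformly as $\beta\to\infty$. So we can fix $\beta$ such that
$w_\beta-w_{\beta/2}$ has at least $\ell+2$ zeros in $(0,\rho(\beta))$.

For $0\le\alpha\le\beta/2$, the function $z_\alpha=w_\beta-w_\alpha$ is a
nontrivial solution of a linear equation of the above form, with $c$ bounded.
Hence $(z_\alpha,z_\alpha')$ never vanishes. Write it as a positive multiple of
$(\sin\vartheta,\cos\vartheta)$, with $\vartheta$ continuous in $(\alpha,r)$ and
$\vartheta=\pi/2$ at $r=0$. As $r$ increases, $\vartheta$ crosses multiples of
$\pi$ only upwards. Thus $\Theta(\alpha)=\vartheta(\alpha,\rho(\beta))$ satisfies
\[
\Theta(0)=\pi,\qquad\Theta(\beta/2)>(\ell+2)\pi.
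\]
Choose $0<\alpha_1<\dots<\alpha_{\ell+1}$ with
$\Theta(\alpha_i)=(i+\frac12)\pi$. The numbers
$w_{\alpha_i}(\rho(\beta))=-z_{\alpha_i}(\rho(\beta))$ are nonzero and alternate
in sign, and so do the numbers $\rho(\alpha_i)-\rho(\beta)$. Every value close to
$\rho(\beta)$ is therefore taken by $\rho$ in each of the $\ell$ intervals
$(\alpha_i,\alpha_{i+1})$.
\end{proof}

\subsection{Convergence of the resolvents}
Let $\omega\subset\R^{N-k}$ be the centred ball with $\nu_1(\omega)=1$, and let
$\psi>0$ be its first eigenfunction, with $\|\psi\|_2=1$. Fix $\Lambda$ as in
Lemma~\ref{lem:ode}, for $\gamma=\int_\omega\psi^{p+1}$.

On $\cC=B_{1/\eps}\times\omega$ we take $\la=(1+\eps^2\Lambda)^s<\nu_1(\cC)^s$. In
the variables $(\xi,y)=(\eps x,y)\in B\times\omega$, the Laplacian becomes
$A_\eps=\eps^2A_B+A_\omega$. A positive function $u=(s\eps^2)^{1/(p-1)}U$ solves
\eqref{eq:N} exactly when
\begin{equation}\label{eq:fixed}
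U=T_\eps(U_+^p),\qquad T_\eps=s\eps^2(A_\eps^s-\la)^{-1}.
\end{equation}
Set
\[
T_0F=\psi(y)\,(A_B-\Lambda)^{-1}\int_\omega F(\cdot,y')\psi(y')\,dy'.
\]

\begin{lem}\label{lem:conv}
As $\eps\to0$, the norms $\|T_\eps\|_{N\to\infty}$ stay bounded and
$\|T_\eps-T_0\|_{N\to pN}\to0$.
\end{lem}

\begin{proof}
If $A_Bg=\nu g$, then $g\psi$ is an eigenfunction of $T_\eps$ with eigenvalue
\[
\frac{s\eps^2}{(1+\eps^2\nu)^s-(1+\eps^2\Lambda)^s}\le\frac1{\nu-\Lambda}.
\]
For each $\nu$ the left side tends to the right side, and the right side tends to
$0$ as $\nu\to\infty$. On functions orthogonal to $\psi$ in $y$, the norm of
$T_\eps$ is $O(\eps^2)$. Hence $\|T_\eps-T_0\|_{2\to2}\to0$.

Fix $\Lambda<\Lambda'<\nu_B$. The heat kernel of $A_\eps$ is a product, so
\[
\|e^{-tA_\eps}\|_{N\to\infty}\le
C(\eps^2t)^{-\frac k{2N}}e^{-\Lambda'\eps^2t}
\bigl(1+t^{-\frac{N-k}{2N}}\bigr)e^{-t}.
\]
By \eqref{eq:res} and \eqref{eq:ML},
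\[
\|T_\eps\|_{N\to\infty}\le C\eps^{2-k/N}\int_0^1t^{s-3/2}\,dt
+C\eps^2\int_1^\infty(\eps^2t)^{-\frac k{2N}}e^{-(\Lambda'-\Lambda)\eps^2t}\,dt
\le C.
\]
Also $\|T_0\|_{N\to\infty}<\infty$, because $N>k/2$. The Riesz--Thorin theorem now
gives $\|T_\eps-T_0\|_{c\to pN}\to0$ for some $c\in(2,N)$. The lemma follows, since
$B\times\omega$ has finite measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $Y\subset L^{pN}$ and $Z\subset L^N$ be the subspaces of functions invariant
under $O(k)\times O(N-k)$. The map $U\mapsto U_+^p$ is $C^1$ from $Y$ to $Z$. Call
a solution of $U=T(U_+^p)$ nondegenerate if $\mathrm{Id}-pTU_+^{p-1}$ is
invertible on $Y$. By the implicit function theorem, such a solution persists, and
stays nondegenerate, under small changes of $T$ in $\cL(Z,Y)$.

If $w$ is one of the solutions in Lemma~\ref{lem:ode}, then $U=w\psi$ solves
$U=T_0(U_+^p)$. The operator $T_0:Z\to Y$ is compact. An element of the kernel of
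$\mathrm{Id}-pT_0U^{p-1}$ has the form $z\psi$, where $z$ is a radial solution of
the linearization of \eqref{eq:limit}. So $z=0$, and $U$ is nondegenerate. By
Lemma~\ref{lem:conv}, we can fix $\eps$ so that \eqref{eq:fixed} has $\ell$
distinct, nonzero, nondegenerate solutions. In the original variables they solve
$u=K_\la(u_+^p)$ on $\cC$.

Let $G$ be the kernel of $K_\la$ on $\cC$, and let $G_n$ be the kernel on the
domain $\Om_n$ of \eqref{eq:exhaust}, extended by zero. Note that
$\la<\nu_1(\cC)^s\le\nu_1(\Om_n)^s$. The heat kernels of $\Om_n$ increase to that
of $\cC$, so $G_n\uparrow G$. Lemma~\ref{lem:conv} gives
$\sup_z\|G(z,\cdot)\|_{N'}<\infty$. By dominated convergence,
\[
\int_\cC\|G(z,\cdot)-G_n(z,\cdot)\|_{N'}^{pN}\,dz\longrightarrow0,
\]
so the resolvents converge in $\cL(Z,Y)$. The $\ell$ solutions therefore persist on
$\Om=\Om_n$ for some large $n$. They also persist for all nearby $\la$, since
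$K_\la$ is continuous in $\cL(Z,Y)$. They are bounded because $K_\la$ maps $L^N$
to $L^\infty$. They are positive in $\Om$ because they are nonzero and the kernel
is positive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:system}]
Take $s=2$, with $\Om$, $\la$ and the $\ell$ nondegenerate solutions just found,
and write $K=K_\la$. The operators $K$ and $AK=A^{-1}(\mathrm{Id}+\la K)$ are
compact on $L^\infty$ and preserve positivity. For invariant bounded functions,
consider
\[
U=K(U_+^p)+\tau AK(V_+^r),\qquad V=AK(U_+^p)+\tau\la K(V_+^r).
\]
At $\tau=0$ this system has $\ell$ solutions. Its linearization at each of them is
triangular, and is invertible by nondegeneracy and the Fredholm alternative. So
the solutions persist for small $\tau>0$. They are positive and satisfy
\[
AU=V+\tau V^r,\qquad AV=\la U+U^p.
\]
With $c=\tau^{1/(pr-1)}$, the pair $(u,v)=(cU,c^pV)$ solves the required system,
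for $\la_1=c^{1-p}$ and $\la_2=\la c^{p-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:flat}}\label{sec:flat}
In this section $k=N-1$ and $\eta=\nu_1(\Om)-1\in(0,1)$. Constants do not depend
on $\Om$. By \eqref{eq:H} we have $q>\frac{2k}{k-2}$, and we fix $b$ with
\begin{equation}\label{eq:b}
\max\Bigl(\frac{2k}{k-2},\,q-1\Bigr)<b<q.
\end{equation}
The heat kernel of $\Om$ lies below that of the slab. Hence, for
$1\le c\le d\le\infty$,
\begin{equation}\label{eq:heat}
\|e^{-tA}\|_{c\to d}\le Ce^{-t}
\begin{cases}
t^{-\frac N2(\frac1c-\frac1d)},&t\le1,\\
t^{-\frac k2(\frac1c-\frac1d)},&t\ge1.
\end{cases}
\end{equation}

We first prove a Sobolev inequality at the bottom of the spectrum of the slab.

\begin{lem}\label{lem:slab}
For all $w\in X$, we have $\|w\|_b^2+\|w\|_q^2\le CE_1(w)$.
\end{lem}

\begin{proof}
Let $d\in\{b,q\}$, and split $w=e^{1-A}w+(\mathrm{Id}-e^{1-A})w$. For the first
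term,
\[
e^{1-A}w=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}e^{(1+t)(1-A)}(A-1)^{1/2}w\,dt.
\]
Since $k(\frac12-\frac1d)>1$, estimate \eqref{eq:heat} gives
$\|e^{1-A}w\|_d^2\le C\|(A-1)^{1/2}w\|_2^2\le CE_1(w)$.

For the second term, note that $\|A^{-s/2}\|_{2\to d}\le C$. This follows from
\eqref{eq:heat} if $d$ is subcritical, and from the Hardy--Littlewood--Sobolev
inequality if $d$ is critical. It remains to use
$\nu^s(1-e^{1-\nu})^2\le C(\nu^s-1)$ for $\nu\ge1$.
\end{proof}

Now define
\[
P=e^{-(A-\nu_1)/\eta},\qquad v=Pu,\qquad w=u-v.
\]

\begin{lem}\label{lem:P}
Let $1\le\la<\nu_1^s$ and $u\in X$. Then
\begin{gather}
\|v\|_d\le C\eta^{\frac k2(\frac1c-\frac1d)}\|u\|_c
\qquad(1\le c\le d\le\infty),\label{eq:P1}\\
E_\la(v)+E_\la(w)\le E_\la(u),\qquad E_1(w)\le CE_\la(u).\label{eq:P2}
\end{gather}
\end{lem}

\begin{proof}
Since $e^{\nu_1/\eta}=e\cdot e^{1/\eta}$, estimate \eqref{eq:P1} is
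\eqref{eq:heat} at $t=1/\eta$. On the eigenspace of $\nu\ge\nu_1$, the operator $P$
acts as multiplication by $\theta=e^{-(\nu-\nu_1)/\eta}\in(0,1]$. The first
inequality in \eqref{eq:P2} follows from $\theta^2+(1-\theta)^2\le1$. For the
second, use $1-\theta\le\min(1,(\nu-\nu_1)/\eta)$ and $\nu_1^s-1\le C\eta$:
\[
(1-\theta)^2(\nu^s-1)\le(\nu^s-\nu_1^s)+C(\nu-\nu_1)
\le C(\nu^s-\nu_1^s)\le C(\nu^s-\la).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
A fixed smooth test function supported in a unit ball shows that $S_\la\le C$ for
$1\le\la<\nu_1^s$. Let $u$ be a minimizer for such a $\la$. By \eqref{eq:P2},
\[
S_\la\bigl(\|v\|_q^2+\|w\|_q^2\bigr)\le E_\la(v)+E_\la(w)\le S_\la,
\]
so $\|v\|_q^2+\|w\|_q^2\le1$. Lemmas~\ref{lem:slab} and \ref{lem:P} give
\begin{equation}\label{eq:small}
\|w\|_b^2+\|w\|_q^2\le CS_\la\le C,\qquad\|v\|_\infty\le C\eta^{k/(2q)}.
\end{equation}
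If $\eta_0$ is small, Lemma~\ref{lem:split} shows that $\|Pu\|_q^2\ne\frac12$.

If $\la=1$, Lemma~\ref{lem:slab} gives $\|u\|_b\le C$. Then \eqref{eq:P1} yields
$\|Pu\|_q\le C\eta^{\frac k2(\frac1b-\frac1q)}$, so $\|Pu\|_q^2<\frac12$ for small
$\eta_0$.

Now fix $\Om$ and let $\la\uparrow\nu_1^s$. Testing with the first eigenfunction
shows that $S_\la\to0$. By \eqref{eq:small}, $\|w\|_q\to0$, and so
$\|Pu\|_q\to1$, uniformly over minimizers.

Thus \eqref{eq:three} holds with $\la_-=1$ and $\la_+$ close to $\nu_1^s$.
Lemma~\ref{lem:cross} provides two linearly independent minimizers, and both may be
taken positive by Lemma~\ref{lem:compact}.
\end{proof}

\section{Proof of Theorem~\ref{thm:clamped}}\label{sec:clamped}
We return to the integer $k$ of \eqref{eq:k}. Since $2a+2=\frac{2q}{q-2}$, it
satisfies $q>\frac{2k}{k-2}$ and
\begin{equation}\label{eq:kappa}
\kappa:=k\Bigl(1-\frac2q\Bigr)=\frac k{a+1}\in(2,3).
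\end{equation}
Fix $b$ as in \eqref{eq:b} for this $k$. Let $\omega$ be the unit ball of
$\R^{N-k}$, and let $\mu$ be the first eigenvalue of $(-\Delta_y)^m$ on
$H^m_0(\omega)$. By the positivity of Boggio's Green function, $\mu$ is simple; see
\cite[Chapter~3]{GGS}. Let $\psi\in C^\infty(\overline\omega)$ be an eigenfunction
with $\|\psi\|_2=1$.

We work on $\cC=B_R\times\omega$ with $R$ large, and constants do not depend on
$R$. For $w\in H^m_0(\cC)$ write $w=f(x)\psi(y)+w^\perp$, where
$f=\int_\omega w\psi\,dy$. Let $\Sigma=\{(x,y)\in\cC:|x|>R-1\}$.

\subsection{Estimates on the cylinder}

\begin{lem}\label{lem:cyl}
For all $w\in H^m_0(\cC)$,
\[
\|w\|_b^2+\|w\|_q^2+\|w^\perp\|_2^2+\|\nabla f\|_2^2
+\|w\|_{L^2(\Sigma)}^2+R^{-2}\|w\|_2^2\le CE_\mu(w).
\]
\end{lem}

\begin{proof}
By the Fourier transform,
\begin{equation}\label{eq:binom}
E_\mu(w)=\bigl(\|\nabla_y^mw\|_2^2-\mu\|w\|_2^2\bigr)
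+\sum_{i=1}^m\binom mi\|\nabla_x^i\nabla_y^{m-i}w\|_2^2.
\end{equation}
As $\mu$ is simple, the bracket controls $\|\nabla_y^mw^\perp\|_2^2$ and
$\|w^\perp\|_2^2$. By Poincar\'e's inequality in $y$, the $i$-th term of the sum
controls $\|\nabla_x^iw\|_2^2$. It therefore controls $\|\nabla^if\|_2^2$ and
$\|\nabla_x^i\nabla_y^{m-i}w^\perp\|_2^2$ as well. Hence
\[
\|w^\perp\|_{H^m(\R^N)}^2+\|\nabla f\|_{H^{m-1}(\R^k)}^2+\|\nabla_xw\|_2^2
\le CE_\mu(w).
\]
Since $\frac{2k}{k-2}<b<q$ and $k<N$, the Sobolev inequalities in $\R^N$ and
$\R^k$ give the $L^b$ and $L^q$ bounds. The last two bounds are Poincar\'e
inequalities in $x$, on $\Sigma$ and on $\cC$.
\end{proof}

Let $g>0$ be the first Dirichlet eigenfunction of $-\Delta$ on $B_R$, with
$\|g\|_2=1$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac12]$
and $\chi=1$ on $[1,\infty)$. Put
\[
\varphi=\chi(R-|x|)\,g(x)\psi(y),\qquad c_0=m\|\nabla_y^{m-1}\psi\|_2^2,\qquad
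\la^\sharp=\mu+c_0\nu_BR^{-2}.
\]
By scaling,
\begin{equation}\label{eq:phi}
\|\varphi\|_2\to1,\qquad cR^{-\kappa}\le\|\varphi\|_q^2\le CR^{-\kappa},\qquad
\|\varphi\|_\infty\le CR^{-k/q}\|\varphi\|_q.
\end{equation}
We write $E_\la(\cdot,\cdot)$ for the bilinear form of $E_\la$.

\begin{lem}\label{lem:quasi}
For large $R$ and all $w\in H^m_0(\cC)$,
\begin{equation}\label{eq:quasi}
|E_{\la^\sharp}(\varphi)|\le CR^{-3},\qquad
|E_{\la^\sharp}(\varphi,w)|\le CR^{-3/2}E_\mu(w)^{1/2}.
\end{equation}
If moreover $\int w\varphi=0$, then
\begin{equation}\label{eq:gap}
E_\la(w)\ge cE_\mu(w)\qquad(\mu\le\la\le\la^\sharp).
\end{equation}
\end{lem}

\begin{proof}
On $\Sigma$, the function $g$ and each of its derivatives are $O(R^{-k/2-1})$,
while $|\Sigma|=O(R^{k-1})$. Expanding
$(-\Delta)^m(g\psi)=g\,(\nu_BR^{-2}-\Delta_y)^m\psi$, we obtain in $\cC$
\[
\bigl((-\Delta)^m-\la^\sharp\bigr)\varphi
=h_1+\nu_BR^{-2}g\,\bigl[m(-\Delta_y)^{m-1}\psi-c_0\psi\bigr]+h_2.
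\]
Here $h_1$ is supported in $\Sigma$, $\|h_1\|_2\le CR^{-3/2}$, and
$\|h_2\|_2\le CR^{-4}$. The bracket is orthogonal to $\psi$ by the choice of $c_0$.
Therefore
\[
|E_{\la^\sharp}(\varphi,w)|\le
C\bigl(R^{-3/2}\|w\|_{L^2(\Sigma)}+R^{-2}\|w^\perp\|_2+R^{-4}\|w\|_2\bigr).
\]
Lemma~\ref{lem:cyl} gives the second bound in \eqref{eq:quasi}. For the first, take
$w=\varphi$, and use $\varphi^\perp=0$ and
$\|\varphi\|_{L^2(\Sigma)}\le CR^{-3/2}$.

Next let $R\to\infty$, and let $w_R$ satisfy $\|w_R\|_2=1$,
$\int w_R\varphi=0$ and $R^2E_\mu(w_R)\le C$. Set
$\tilde w_R(\xi,y)=R^{k/2}w_R(R\xi,y)$. By Lemma~\ref{lem:cyl} and Rellich's
theorem, a subsequence converges in $L^2(B\times\omega)$ to $\tilde f\psi$. Here
$\tilde f\in H^1_0(B)$ has norm one in $L^2$ and is orthogonal to the first
eigenfunction of $B$. The term $i=1$ in \eqref{eq:binom} and lower semicontinuity
give
\[
\liminf R^2E_\mu(w_R)\ge c_0\|\nabla\tilde f\|_2^2\ge c_0\nu_2(B)>c_0\nu_B.
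\]
Hence there is $\delta_0>0$ such that
$E_\mu(w)\ge(1+\delta_0)(\la^\sharp-\mu)\|w\|_2^2$ for large $R$ and all $w$
orthogonal to $\varphi$. This implies \eqref{eq:gap}.
\end{proof}

\subsection{The jump of the minimizer}

\begin{proof}[Proof of Theorem~\ref{thm:clamped}]
Let $P$ be the $L^2$-orthogonal projection onto $\R\varphi$, and write $v=Pu$ and
$w=u-v$. For a small $\eps_0>0$, to be fixed independently of $R$, put
\[
\la_-=\mu,\qquad\la_+=\la^\sharp-\eps_0R^{-\kappa}.
\]
Since $\kappa>2$, we have $\la_+>\la_-$ for large $R$. Below, $o(1)$ refers to
$R\to\infty$ and is uniform for $\la\in[\la_-,\la_+]$.

Since $\kappa<3$, estimate \eqref{eq:quasi} gives
$E_\la(\varphi)\ge\frac12\eps_0R^{-\kappa}$ for large $R$. By orthogonality,
$E_\la(\varphi,w)=E_{\la^\sharp}(\varphi,w)$. So Lemma~\ref{lem:quasi} yields
$|E_\la(v,w)|\le o(1)E_\la(v)^{1/2}E_\la(w)^{1/2}$, and therefore
\begin{equation}\label{eq:almost}
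E_\la(u)\ge(1-o(1))\bigl(E_\la(v)+E_\la(w)\bigr).
\end{equation}
In particular $E_\la$ is positive definite, so $\la_+$ lies below the first clamped
eigenvalue of $\cC$.

A fixed test function shows that $S_\la\le C$. Let $u$ be a minimizer. From
\eqref{eq:almost}, \eqref{eq:gap}, Lemma~\ref{lem:cyl} and \eqref{eq:phi}, we
obtain
\[
\|v\|_q^2+\|w\|_q^2\le1+o(1),\qquad\|w\|_b^2+\|w\|_q^2\le CS_\la,\qquad
\|v\|_\infty=o(1).
\]
Lemma~\ref{lem:split} gives $\|Pu\|_q^2\ne\frac12$ for large $R$.

At $\la=\la_-$ we also have $E_\mu(v)\le C$. Then $\|v\|_b\le C$ by
Lemma~\ref{lem:cyl}, and so $\|v\|_q=o(1)$. At $\la=\la_+$ we have
\[
S_\la\le E_\la(\varphi)/\|\varphi\|_q^2\le C\eps_0,
\]
so $\|w\|_q^2\le C\eps_0$. The constant does not depend on $\eps_0$ once $R$ is
large. Choose $\eps_0$ so that $\|w\|_q\le\frac1{10}$, which gives
$\|v\|_q\ge\frac9{10}$. Then fix $R$ large. We have proved \eqref{eq:three} on
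$\cC$.

It remains to smooth the domain. Let $\Om_n$ be given by \eqref{eq:exhaust}, and
let $u_n$ be a minimizer on $\Om_n$ for $\la_n\in[\la_-,\la_+]$, with
$\la_n\to\la$. The spaces $H^m_0(\Om_n)$ increase and their union is dense in
$H^m_0(\cC)$. Hence $E_{\la_n}(u_n)\to S_\la(\cC)$. By Lemma~\ref{lem:compact}, a
subsequence of $(u_n)$ converges in $L^q$ to a minimizer on $\cC$. A failure of
\eqref{eq:three} along a sequence of domains $\Om_n$ would thus pass to $\cC$. So
\eqref{eq:three} holds on $\Om_n$ for large $n$, with the same operator $P$. The
first clamped eigenvalue of $\Om_n$ is at least that of $\cC$, so
Lemma~\ref{lem:cross} applies on $\Om_n$ and completes the proof.
\end{proof}

\end{document}
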